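\documentclass[a4paper,cleveref,english]{lipics-v2021}
\usepackage[utf8]{inputenc}

\newcommand{\tw}{\operatorname{tw}}

\title{Clustered independence and bounded treewidth via clique covers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Mathematics of computing $\rightarrow$ Discrete mathematics $\rightarrow$ Graph theory}
\keywords{treewidth, clustered sets, chordal graphs, clique covers}

\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha_c(G)$ be the largest order of an induced subgraph of $G$ with no component on more than $c$ vertices.
Knauer and Ueckerdt [Electron.\ J.\ Comb., 2026] proved that $n$-vertex graphs of treewidth at most $k$ satisfy $\alpha_c(G)\geq \frac{c}{k+c+1}n$, and found the optimal constant in three cases: it is $\frac{c}{k+c}$ if $k=1$ or $c\leq 2$, and $\frac59$ if $k=2$ and $c=3$.
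We give a short, self-contained proof of their theorem.
A greedy argument shows that in a chordal graph $\alpha_c(G)$ is the length of a shortest list of cliques that meets every connected set of $s\leq c$ vertices at least $s$ times.
The two difficult bounds, $\frac{2}{k+2}n$ (conjectured by Chappell and Pelsmajer) and $\frac59 n$, then follow by counting the vertices of these cliques, without any case analysis.
\end{abstract}

\section{Introduction}

For a positive integer $c$, a set $S$ of vertices of a graph $G=(V,E)$ is \emph{$c$-clustered} if no component of $G[S]$ has more than $c$ vertices.
The largest size of such a set is the \emph{$c$-clustered independence number} $\alpha_c(G)$.
Thus $\alpha_1$ is the independence number, and $\alpha_2$ is what is often called the dissociation number.
The fraction of the vertices that a $c$-clustered set can be guaranteed to contain in a graph of treewidth at most $k$ is
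\[
    x_{k,c}=\inf\Big\{\frac{\alpha_c(G)}{|V(G)|}\colon \tw(G)\leq k\Big\}.
\]

\subparagraph*{Our Results.}

We give a simpler proof of the following theorem.

\begin{theorem}[Knauer and Ueckerdt~\cite{KU}]\label{thm:main}
For all integers $k,c\geq 1$,
\begin{enumerate}[(a)]
    \item $\frac{c}{k+c+1}\leq x_{k,c}\leq\frac{c}{k+c}$,
    \item $x_{1,c}=\frac{c}{1+c}$,
    \item $x_{k,1}=\frac{1}{k+1}$ and $x_{k,2}=\frac{2}{k+2}$,
    \item $x_{2,3}=\frac59$.
\end{enumerate}
\end{theorem}

The difficulty lies in the lower bounds on $x_{k,2}$ and $x_{2,3}$, for which~\cite{KU} constructs large clustered sets by two separate methods.
The first is a token procedure with three invariants and five cases, one of which modifies the graph and recurses.
The second is a bottom-up computation on $2$-trees that tracks how nine types of partial solutions combine.

We replace both by one argument in which the fractions play no role until the last line.
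After adding edges, we find a list of at most $\alpha_c(G)$ cliques, each of size at most $k+1$, that meets every connected set $X$ with $|X|\leq c$ at least $|X|$ times (\cref{lem:minmax}).
It remains to see that such a list must be long.
For $c=2$, every vertex is covered twice, with at most one exception per clique, which gives $2|V|\leq (k+2)\alpha_2(G)$.
For $c=3$, one more inequality of this kind gives $\frac59$.

\subparagraph*{Organisation of the paper.}

\Cref{sec:covers} provides the list of cliques.
Parts (a), (b), (c) and (d) of \cref{thm:main} are then proved in Sections~\ref{sec:general}, \ref{sec:k1}, \ref{sec:c2} and~\ref{sec:c3}, respectively.

\subparagraph*{Related Work.}

Before~\cite{KU}, Dvo\v{r}\'ak and Wood~\cite{DW} had obtained a weaker general lower bound on $x_{k,c}$.
Chappell and Pelsmajer~\cite{CP} had proved $x_{k,2}\geq\frac{2}{k+2}$ for $k\leq 3$ and conjectured it for all $k$.

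The duality in \cref{lem:minmax} is a consequence of known results, although we prove it from scratch.
Cameron and Hell~\cite{CH} showed that any family of connected subgraphs of a chordal graph forms a chordal graph when two members are joined whenever they intersect or are linked by an edge.
Frank~\cite{Frank} gave a two-phase greedy algorithm that finds a maximum weight independent set of a chordal graph together with a clique cover certifying its optimality.
Our proof of \cref{lem:minmax} is Frank's algorithm, applied to the connected sets of at most $c$ vertices weighted by their size.
Hell, Klein, Nogueira and Protti~\cite{HKNP} proved a similar min-max relation for weighted packings of $r$-cliques.
The double count that we use for $c=2$ is of the kind familiar from identifying codes~\cite{KCL}.

What is new here, to our knowledge, is the derivation of the lower bounds on $x_{k,2}$ and $x_{2,3}$ from this duality.
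The extremal examples, and the short separator argument for (a) and (b), follow~\cite{KU}; we include them in our notation to make the proof complete.

\section{Graphs of treewidth $k$ and clique covers}
\label{sec:covers}

Graphs are finite and simple.
A set $X$ of vertices is \emph{connected} if it is non-empty and $G[X]$ is connected.
Recall that $\tw(G)\leq k$ if $G$ has a \emph{tree decomposition} with bags of size at most $k+1$.
This is a tree with a set of vertices of $G$ (a \emph{bag}) at each node, such that every edge of $G$ lies in some bag and the bags containing any given vertex form a non-empty subtree.

\begin{definition}
A \emph{$k$-ordering} of $G$ is a linear order of $V(G)$ such that, for every vertex $v$, the set $K_v$ consisting of $v$ and its later neighbors is a clique of size at most $k+1$.
\end{definition}

These are the perfect elimination orderings of chordal graphs of clique number at most $k+1$.
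The next two lemmas are standard.

\begin{lemma}\label{lem:order}
Every graph of treewidth at most $k$ is a spanning subgraph of a graph with a $k$-ordering.
\end{lemma}
\begin{proof}
Root a tree decomposition with bags of size at most $k+1$, and make every bag a clique.
Order the vertices by non-increasing depth of the highest bag containing them.
A later neighbor of $v$ lies in a common bag with $v$, and its subtree reaches at least as high as that of $v$.
So it lies in the highest bag containing $v$, and $K_v$ is a subset of this bag.
\end{proof}

Adding edges cannot increase $\alpha_c$.
Hence \emph{in the proofs of all lower bounds we assume that $G$ has a $k$-ordering}.

\begin{lemma}\label{lem:path}
In a graph with a $k$-ordering, every connected set $Z$ that contains $v$ and a vertex later than $v$ contains a later neighbor of $v$.
\end{lemma}
\begin{proof}
Take a shortest path in $G[Z]$ from $v$ to a later vertex.
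If it had inner vertices, they would all precede $v$, and the earliest one would precede both its neighbors on the path.
These two would then be adjacent, giving a shorter path.
So the path is a single edge.
\end{proof}

We now come to our main tool.

\begin{definition}
A \emph{$c$-cover} of $G$ of \emph{length} $m$ is a list $Q_1,\ldots,Q_m$ of cliques of $G$ such that every connected set $X$ with $|X|\leq c$ meets at least $|X|$ members of the list.
A clique may be repeated, and members are always counted with multiplicity.
\end{definition}

\begin{lemma}\label{lem:minmax}
Let $G$ be a graph and $c\geq1$.
\begin{enumerate}[(i)]
    \item Every $c$-cover of $G$ has length at least $\alpha_c(G)$.
    \item If $G$ has a $k$-ordering, then it has a $c$-cover of length at most $\alpha_c(G)$ whose members have size at most $k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $S$ be $c$-clustered.
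Each component $X$ of $G[S]$ meets at least $|X|$ members of the cover, and no clique meets two components.
So there are at least $|S|$ members.

\smallskip
(ii) We build the list greedily.
At step $i=1,2,\ldots$, call a connected set $X$ with $|X|\leq c$ \emph{deficient} if it meets fewer than $|X|$ of $Q_1,\ldots,Q_{i-1}$.
As long as there is one, choose a deficient set $X_i$ whose last vertex $v_i$ is as early as possible, and put $Q_i=K_{v_i}$.
Since $Q_i$ meets $X_i$, no set is chosen more than $c$ times.
So the process stops, with a $c$-cover $Q_1,\ldots,Q_m$.
We must show $m\leq\alpha_c(G)$.

Say that two connected sets \emph{touch} if their union is connected.
We claim that
\[
    \text{if $i<j$ and $X_j$ touches $X_i$, then $X_j$ meets $Q_i$.}
\]
Indeed, $X_j$ was already deficient at step $i$, so $v_j$ is not earlier than $v_i$.
If $v_j=v_i$, the claim is clear.
Otherwise, by \cref{lem:path}, $X_i\cup X_j$ contains a later neighbor of $v_i$.
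This vertex is in $Q_i$ and not in $X_i$, which proves the claim.

As $X_j$ is deficient at step $j$, the claim shows that it touches at most $|X_j|-1$ of $X_1,\ldots,X_{j-1}$.
Now keep $X_m$ and delete all earlier terms of the sequence $X_1,\ldots,X_m$ that it touches.
Then keep the last remaining term not yet kept, delete the earlier terms that it touches, and so on.
A kept set $X_j$ accounts for at most $|X_j|$ terms, itself included, so the sizes of the kept sets sum to at least $m$.
No two kept sets touch, so they are disjoint and their union is $c$-clustered.
Thus $m\leq\alpha_c(G)$.
\end{proof}

\section{Bounds for arbitrary $k$ and $c$}
\label{sec:general}

We prove \cref{thm:main}(a), beginning with the lower bound.

\begin{proposition}\label{prop:general}
If $G$ has $n$ vertices and treewidth at most $k$, then $\alpha_c(G)\geq\frac{c}{k+c+1}n$.
\end{proposition}
\begin{proof}
We use induction on $n$, noting that induced subgraphs inherit the $k$-ordering.
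If $V(G)$ is $c$-clustered, there is nothing to prove.
Otherwise let $U$ be the shortest initial segment of the ordering that is not $c$-clustered, let $v$ be its last vertex, and let $A$ be the component of $G[U]$ containing $v$.
Since $U-v$ is $c$-clustered, $C=A-v$ is $c$-clustered and $|C|\geq c$.

Let $B$ be the set of vertices outside $C$ with a neighbor in $C$.
Any $u\in B-v$ lies outside $U$, so \cref{lem:path} applied to $A\cup\{u\}$ gives $u\in K_v$.
Hence $|B|\leq k+1$, and $|C|\geq\frac{c}{k+c+1}|C\cup B|$.
The union of $C$ with any $c$-clustered set of $G-(C\cup B)$ is $c$-clustered, so we are done by induction.
\end{proof}

\begin{observation}\label{obs:upper}
Join each vertex of a $k$-clique $K$ to each vertex of an independent set $I$ of size $c$.
The bags $K\cup\{u\}$ for $u\in I$, arranged in a path, show that this graph has treewidth at most $k$.
Any set of more than $c$ vertices meets $K$ and is therefore connected, so $\alpha_c=c$.
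This graph, or any disjoint union of copies of it, gives $x_{k,c}\leq\frac{c}{k+c}$.
\end{observation}

\section{The case of forests}
\label{sec:k1}

By \cref{obs:upper}, only the lower bound of \cref{thm:main}(b) remains to be shown.

\begin{proposition}
If $G$ has $n$ vertices and treewidth at most $1$, then $\alpha_c(G)\geq\frac{c}{1+c}n$.
\end{proposition}
\begin{proof}
A graph with a $1$-ordering is a forest, since the first vertex of a cycle has two later neighbors.
In the proof of \cref{prop:general}, a vertex $u\in B-v$ is adjacent both to $v$ and to a vertex of $C$, and so it closes a cycle through the connected set $A$.
In a forest we therefore have $|B|\leq1$ and $|C|\geq\frac{c}{1+c}|C\cup B|$, and the same induction applies.
\end{proof}

\section{The case of clusters of size at most $2$}
\label{sec:c2}

Again by \cref{obs:upper}, the following proposition completes \cref{thm:main}(c).

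\begin{proposition}\label{prop:c2}
If $G$ has $n$ vertices and treewidth at most $k$, then $\alpha_1(G)\geq\frac{1}{k+1}n$ and $\alpha_2(G)\geq\frac{2}{k+2}n$.
\end{proposition}
\begin{proof}
Take a $c$-cover of length $m\leq\alpha_c(G)$ from \cref{lem:minmax}(ii).
Let $n_1$, $n_2$ and $n_3$ be the numbers of vertices lying in exactly one, exactly two, and at least three members, respectively.
Every vertex is covered, so $n=n_1+n_2+n_3$, and counting incidences gives
\begin{equation}\label{eq:incidences}
    n_1+2n_2+3n_3\leq(k+1)m.
\end{equation}
In particular $n\leq(k+1)m$, which settles $c=1$.

Now let $c\geq2$, and call a vertex \emph{private} if it lies in exactly one member.
No member contains two private vertices, as they would form a connected set of size $2$ meeting only one member.
So exactly $n_1$ members contain a private vertex.
Hence $n_1\leq m$, and
\[
    2n\leq(n_1+2n_2+3n_3)+n_1\leq(k+2)m.\qedhere
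\]
\end{proof}

\section{The case of clusters of size $3$ and treewidth $2$}
\label{sec:c3}

For \cref{thm:main}(d) we use \cref{lem:minmax} in both directions, starting with the upper bound.

For $i\geq1$, take disjoint triangles $T_j=\{p_j,q_j,r_j\}$, $j=1,\ldots,2i$, and call their vertices \emph{black}.
Partition the black vertices into the following $3i+1$ \emph{parts}:
\[
    \{q_j,q_{j+1}\},\ \{r_j,r_{j+1}\}\ \text{ for odd } j,\qquad
    \{p_j,p_{j+1}\}\ \text{ for even } j<2i,\qquad
    \{p_1\},\ \{p_{2i}\}.
\]
For each part $P$, add a \emph{white} vertex $w_P$ and make $P\cup\{w_P\}$ a clique.
The resulting graph $G_i$ has $9i+1$ vertices.
Each of its blocks is an edge, a triangle, or a $4$-cycle $q_jq_{j+1}r_{j+1}r_j$ with a triangle attached along each edge.
So $G_i$ is outerplanar, and hence has treewidth at most $2$.

\begin{proposition}
For all $i\geq1$ we have $\alpha_3(G_i)\leq5i+1$. Consequently $x_{2,3}\leq\frac59$.
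\end{proposition}
\begin{proof}
By \cref{lem:minmax}(i) it suffices to check that the $5i+1$ cliques $T_j$ and $P\cup\{w_P\}$ form a $3$-cover.
They cover every vertex.
A connected set $X$ with $|X|\geq2$ contains a black vertex $u$, which lies in two of the cliques, say $T_j$ and $P\cup\{w_P\}$.
Every vertex other than $u$ and $w_P$ lies in a clique of the list different from these two.
So if $|X|=3$, then $X$ meets a third clique.
Finally, $\frac{5i+1}{9i+1}\to\frac59$ as $i\to\infty$.
\end{proof}

\begin{proposition}\label{prop:c3}
If $G$ has $n$ vertices and treewidth at most $2$, then $\alpha_3(G)\geq\frac59n$.
\end{proposition}
\begin{proof}
We continue the proof of \cref{prop:c2} with $k=2$ and $c=3$.
Let $v$ be a vertex lying in exactly two members of the cover.
If both contained a private vertex, then $v$ and these two private vertices would form a connected set of size $3$ meeting only two members.
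So $v$ lies in one of the $m-n_1$ members without a private vertex, and therefore $n_2\leq3(m-n_1)$.
Together with~\eqref{eq:incidences}, this gives
\[
    5n\leq2(n_1+2n_2+3n_3)+(3n_1+n_2)\leq6m+3m=9m.\qedhere
\]
\end{proof}

This completes the proof of \cref{thm:main}.

\subsection{Extension to larger $k$}

For $c=3$ and arbitrary $k\geq1$, the proof of \cref{prop:c3} gives $n_2\leq(k+1)(m-n_1)$, and so
\[
    (2k+1)n\leq k(n_1+2n_2+3n_3)+\big((k+1)n_1+n_2\big)\leq(k+1)^2m.
\]
Thus $x_{k,3}\geq\frac{2k+1}{(k+1)^2}$.
In particular $x_{3,3}\geq\frac{7}{16}$, which improves on the bound $\frac37$ from \cref{thm:main}(a).
For $k\geq4$, the bound from \cref{thm:main}(a) is the better one.

\end{document}
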